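\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=magenta]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathsf{g}}
\newcommand{\Fr}{\mathsf{F}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\indic}{\mathbf{1}}
\newcommand{\vep}{\varepsilon}
\newcommand{\dts}{\,\frac{dt}{t^{1+s}}}

\title[A short proof of the sharp Riesz commutator estimate]{A short proof of the sharp commutator estimate for all Riesz modulated energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of a theorem of Hess-Childs, Rosenzweig, and Serfaty: for every Riesz exponent $0\le s<d$, the first variation of the modulated energy along a transport is bounded by that energy, up to the optimal error $N^{\frac sd-1}$. The original proof rests on Kato--Ponce estimates and an extension problem for Bessel potentials. We need neither. We cut the force into band-limited pieces and allow the commutator at one scale to be controlled by the energy at that scale and all finer ones. Such a bound takes only the inequalities of H\"older and Young and Plancherel's theorem. As an application, the same argument gives the optimal error for variations of every order, which those authors left open in the sub-Coulomb case.
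\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Motivation}
Fix a dimension $d\ge1$ and an exponent $0\le s<d$. The \emph{Riesz} potential is
\begin{equation}
\g(x)=\begin{cases}\frac1s|x|^{-s}, & s>0,\\ -\log|x|, & s=0.\end{cases}
\end{equation}
It is called sub-Coulomb, Coulomb, or super-Coulomb according as $s$ is less than, equal to, or greater than $d-2$. For distinct points $X_N=(x_1,\dots,x_N)\in(\R^d)^N$ and a density $\mu$ of total mass one, the \emph{modulated energy} is
\begin{equation}\label{eq:ME}
\Fr_N(X_N,\mu)\coloneqq\frac12\int_{(\R^d)^2\setminus\triangle}\g(x-y)\,df^{\otimes2}(x,y),\qquad f\coloneqq\frac1N\sum_{i=1}^N\delta_{x_i}-\mu,
\end{equation}
where $\triangle$ is the diagonal. This quantity comes from the statistical mechanics of Coulomb and Riesz gases \cite{SS15,PS17} and is now a standard tool for mean-field limits \cite{Due16,Ser20,NRS22}; see \cite{Ser24} for an overview. If the points and the density are moved by a vector field $v$, the derivative of $2\Fr_N$ is
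\begin{equation}\label{eq:I}
I\coloneqq\int_{(\R^d)^2\setminus\triangle}(v(x)-v(y))\cdot\nabla\g(x-y)\,df^{\otimes2}(x,y).
\end{equation}
Applications require a \emph{commutator estimate}, meaning a bound for $|I|$ by a multiple of $\Fr_N$ plus an error that vanishes as $N\to\infty$. The best possible error has order $N^{\frac sd-1}$.

The first such estimates are due to Lebl\'e and Serfaty \cite{LS18} in the planar Coulomb case and to Serfaty \cite{Ser20} for $s\ge d-2$. Nguyen, Rosenzweig, and Serfaty \cite{NRS22} reached all $0\le s<d$, with an error that is not optimal. The optimal error was obtained throughout the range $s\ge d-2$ by Rosenzweig and Serfaty \cite{RS26}, and for all $s$ by Hess-Childs, Rosenzweig, and Serfaty \cite{HCRS25}. The proof in \cite{HCRS25}, which is also the one presented in the survey \cite{Ros25}, is the only one we know of for the sub-Coulomb case. The later works \cite{JQWZ26,LR26} treat Yukawa potentials and their superpositions by means of a stress-energy tensor, and among Riesz potentials they cover only $s\ge d-2$.

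The purpose of this article is to give a much shorter proof of the theorem of \cite{HCRS25}.

\subsection{The functional inequality}
Given $a\in(d,d+2)$, set
\begin{equation}
\lambda\coloneqq(N\|\mu\|_{L^\infty})^{-\frac1d},\qquad A_v\coloneqq\|\nabla v\|_{L^\infty}+\big\||\nabla|^{\frac a2}v\big\|_{L^{\frac{2d}{a-2}}}\indic_{a>2}.
\end{equation}
When $s>0$ and $\mu\in L^1\cap L^\infty$, the integral \eqref{eq:ME} converges absolutely. When $s=0$, we assume that it does, as is also done in \cite[Section 2.3]{HCRS25}, so that $\Fr_N$ is defined.

\begin{thm}[{\cite[Theorem 1.1]{HCRS25}}]\label{thm:main}
Let $d\ge1$, $0\le s<d$, and $d<a<d+2$. There is a constant $C=C(d,s,a)>0$ such that, for every $\mu\in L^1(\R^d)\cap L^\infty(\R^d)$ of integral one, every Lipschitz $v:\R^d\to\R^d$, and every configuration $X_N$ of distinct points,
\begin{equation}\label{eq:main}
|I|\le CA_v\Big(\Fr_N(X_N,\mu)-\frac{\log\lambda}{2N}\indic_{s=0}+C\|\mu\|_{L^\infty}\lambda^{d-s}\Big).
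\end{equation}
\end{thm}

We do not assume that $\mu\ge0$ or that $\lambda\le1$, and $C$ does not depend on $\|\mu\|_{L^1}$.

\subsection{Proof method}
As in \cite{HCRS25}, we use homogeneity to write the interaction as an integral over length scales $t$. The energy then becomes an integral of nonnegative quadratic forms $E_t$, and $I$ an integral of commutator forms $Q_t$. Decompositions of this kind go back at least to Fefferman and de la Llave \cite{FdlL86}; see also \cite{HS02}.

In \cite{HCRS25}, the forms $E_t$ and $Q_t$ are built from the same kernel, and the central step is the inequality $|Q_t|\lesssim A_vE_t$. The authors point out that this fails when the Fourier transform of the kernel decays rapidly, and so they work with a Bessel potential of order $a$. Their proof of the inequality is an induction on the order. The base case uses a stress-energy tensor for the extension problem of \cite{CS07,ST10}, and the inductive step uses the Kato--Ponce estimates of Li \cite{Li19}. Pointwise estimates for Bessel potentials and their derivatives are needed as well.

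Our observation is that, since one integrates in $t$ afterwards, the weaker inequality
\begin{equation}\label{eq:idea}
|Q_t|\lesssim A_v\sum_{j\ge0}2^{-\vep j}E_{2^{-j}t},\qquad\vep>0,
\end{equation}
is enough. The only cost is that the $j$-th term reaches $j$ octaves below the microscale $\lambda$, where it picks up the self-interaction of the particles. This loses a factor $1+j$, which the weight $2^{-\vep j}$ absorbs.

In \eqref{eq:idea}, the two kernels can be chosen independently. For $E_t$ we take the Poisson kernel, which is positive, is positive definite, and dominates every Schwartz function. For $Q_t$ we take a kernel with compactly supported Fourier transform. Then the part of $v$ at frequency $2^j/t$ sees $f$ only at frequencies $\lesssim2^j/t$, and \eqref{eq:idea} follows from H\"older's inequality.

The remaining ingredients are known. Proposition \ref{prop:energy} is the argument of \cite[Proposition 2.11]{HCRS25}, carried out for the Poisson kernel. The dyadic splitting of $v$, the Bernstein inequality \eqref{eq:bern}, and the treatment of the lowest frequencies by the Lipschitz bound are standard in Littlewood--Paley theory \cite[Chapter 2]{BCD11}. We prove all of these below. We also note that Nguyen and Serfaty \cite{NS26} measure $f$ through its mollifications at many scales, using the resulting metric in place of the modulated energy.

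\subsection{Applications}
The consequences of Theorem \ref{thm:main} for mean-field limits are worked out in \cite[Sections 1.4 and 5]{HCRS25}. The present proof has one more. The optimal error for the higher variations of $\Fr_N$ was proved for $s\ge d-2$ in \cite{RS26}, and the sub-Coulomb case is posed as a question in \cite[Section 1.5]{HCRS25}. Theorem \ref{thm:higher} below gives it for all orders and all $0\le s<d$.

\subsection{Remaining questions}
We do not improve the norm $A_v$. For $s\ge d-2$, the Lipschitz seminorm alone suffices \cite{RS26}. For $s<d-2$, it is expected in \cite{HCRS25} that one may take $a=d-s$, and no smaller value is possible \cite{HCRS26}. We also do not consider localized estimates, or the extension to potentials of Riesz type in \cite[Theorem 4.1]{HCRS25}.

\subsection{Organization of article}
Section \ref{sec:ME} decomposes the modulated energy by scales, and Section \ref{sec:comm} proves \eqref{eq:idea}. Section \ref{sec:rcom} combines the two and completes the proof of Theorem \ref{thm:main}. Section \ref{sec:higher} treats higher variations and is not needed for Theorem \ref{thm:main}.

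\subsection{Notation}
Constants, including those implicit in $\lesssim$ and $O(\cdot)$, depend only on $d,s,a$, and in Section \ref{sec:higher} also on the order $n$. A radial function and its profile are denoted by the same letter. The Fourier transform is $\hat\nu(\xi)=\int e^{-2\pi ix\cdot\xi}\,d\nu(x)$, the \emph{spectrum} of $\nu$ is the support of $\hat\nu$, and $B_R$ is the closed ball of radius $R$ about the origin. The operator $|\nabla|^\gamma$ has symbol $|2\pi\xi|^\gamma$. For $\gamma>1$ it acts on Lipschitz functions by duality, so that $\varphi*|\nabla|^\gamma v=(|\nabla|^\gamma\varphi)*v$ for Schwartz $\varphi$. We assume $A_v<\infty$ throughout.

\section{The modulated energy}\label{sec:ME}
In this section, we normalize the microscale and then show that $\Fr_N$ is, up to $O(1/N)$, an integral of nonnegative quantities.

\subsection{Rescaling}\label{ssec:scale}
The measure $f$ has total mass zero, and $f^{\otimes2}(\triangle)=1/N$. Hence
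\begin{equation}\label{eq:mass}
f^{\otimes2}\big((\R^d)^2\setminus\triangle\big)=-\frac1N.
\end{equation}
Replace $x_i$, $\mu$, $v$ by $x_i/\lambda$, $\lambda^d\mu(\lambda\,\cdot)$, $\lambda^{-1}v(\lambda\,\cdot)$. Then $A_v$ is unchanged and $I$ becomes $\lambda^sI$. The energy becomes $\lambda^s\Fr_N$ if $s>0$ and, by \eqref{eq:mass}, $\Fr_N-\frac{\log\lambda}{2N}$ if $s=0$. Since $\|\mu\|_{L^\infty}\lambda^{d-s}=\lambda^{-s}/N$, we may assume from now on that
\begin{equation}\label{eq:norm}
\lambda=1,\qquad\|\mu\|_{L^\infty}=\frac1N.
\end{equation}
The goal is then to show that $|I|\lesssim A_v(\Fr_N+C/N)$.

\subsection{Energy control}
Let $P(x)\coloneqq(1+|x|^2)^{-\frac{d+1}2}$ be the Poisson kernel, normalized so that $P(0)=1$. Its Fourier transform is $c_de^{-2\pi|\xi|}$ with $c_d>0$ \cite[Chapter I, Theorem 1.14]{SW71}. For $t>0$ and a finite signed measure $\nu$, define
\begin{equation}\label{eq:Et}
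E_t(\nu)\coloneqq\int_{(\R^d)^2}P\Big(\frac{x-y}t\Big)\,d\nu^{\otimes2}(x,y)=c_dt^d\int_{\R^d}e^{-2\pi t|\xi|}|\hat\nu(\xi)|^2\,d\xi\ge0.
\end{equation}
By \eqref{eq:norm},
\begin{equation}\label{eq:cross}
\sup_{x}\int_{\R^d}P\Big(\frac{x-y}t\Big)|\mu(y)|\,dy\lesssim\frac{t^d}N.
\end{equation}
Expanding $f^{\otimes2}$ therefore gives
\begin{equation}\label{eq:expand}
E_t(f)=\frac1N+S_t+E_t(\mu)+O\Big(\frac{t^d}N\Big),\qquad S_t\coloneqq\frac1{N^2}\sum_{i\ne i'}P\Big(\frac{x_i-x_{i'}}t\Big)\ge0.
\end{equation}

\begin{prop}\label{prop:energy}
Under the normalization \eqref{eq:norm},
\begin{equation}\label{eq:energy}
\Ec\coloneqq\frac1N+\int_0^1\big(S_t+E_t(\mu)\big)\dts+\int_1^\infty E_t(f)\dts\ \lesssim\ \Fr_N(X_N,\mu)+\frac CN.
\end{equation}
\end{prop}

\begin{proof}
There are constants $c_1>0$ and $c_2\in\R$ such that
\begin{equation}\label{eq:grep}
\int_0^\infty\Big(P\Big(\frac xt\Big)-\indic_{t>1}\Big)\dts=c_1\g(x)+c_2,\qquad x\ne0.
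\end{equation}
Indeed, the substitution $r=|x|/t$ shows that the left-hand side equals
\[
|x|^{-s}\int_0^\infty P(r)r^{s-1}\,dr-\frac1s\quad\text{if }s>0,\qquad
-\log|x|+\int_0^\infty\big(P(r)-\indic_{r<1}\big)\frac{dr}r\quad\text{if }s=0.
\]
The same substitution bounds the integral of the absolute value by $C(1+|\g(x)|)$. We may thus evaluate \eqref{eq:grep} at $x-y$, integrate against $f^{\otimes2}$ off the diagonal, and apply Fubini's theorem. The kernel $P(\frac{x-y}t)$ contributes $E_t(f)-\frac1N$, and constants are handled by \eqref{eq:mass}. The result is
\[
2c_1\Fr_N(X_N,\mu)-\frac{c_2}N=\int_0^1\Big(E_t(f)-\frac1N\Big)\dts+\int_1^\infty E_t(f)\dts.
\]
Insert \eqref{eq:expand} in the first integral. Because $s<d$, the error term integrates to $O(1/N)$, and so $\Ec=2c_1\Fr_N(X_N,\mu)+O(1/N)$.
\end{proof}

\section{Single-scale commutator estimate}\label{sec:comm}
In this section, we decompose the force into band-limited pieces and prove \eqref{eq:idea}.

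Fix a real radial Schwartz function $\chi$ with $\indic_{B_1}\le\hat\chi\le\indic_{B_2}$, and set
\[
k(x)\coloneqq-c_3\,x\,\chi(x)^2,\qquad c_3^{-1}\coloneqq\int_0^\infty r^{s+1}\chi(r)^2\,dr.
\]
Then $k$ is an odd Schwartz vector field with spectrum in $B_4$. Substituting $r=|x|/t$, we find
\begin{equation}\label{eq:force}
\int_0^\infty\frac1t\,k\Big(\frac xt\Big)\dts=-\frac{x}{|x|^{s+2}}=\nabla\g(x),\qquad x\ne0.
\end{equation}
For a finite signed measure $\nu$, the commutator at scale $t$ is
\begin{equation}\label{eq:Qt}
Q_t(\nu)\coloneqq\int_{(\R^d)^2}K_t\,d\nu^{\otimes2},\qquad K_t(x,y)\coloneqq\frac{v(x)-v(y)}t\cdot k\Big(\frac{x-y}t\Big).
\end{equation}
Put $(\gamma,p)\coloneqq(\frac a2,\frac{2d}{a-2})$ if $a>2$. If $a\le2$, which forces $d=1$, put $(\gamma,p)\coloneqq(1,\infty)$. In both cases, the hypothesis $d<a<d+2$ ensures that
\[
p>2,\qquad\vep\coloneqq\gamma-\frac d2>0.
\]

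\begin{prop}\label{prop:comm}
For every finite signed measure $\nu$ and every $t>0$,
\begin{equation}\label{eq:comm}
|Q_t(\nu)|\lesssim A_v\sum_{j\ge0}2^{-\vep j}E_{2^{-j}t}(\nu).
\end{equation}
\end{prop}

\begin{proof}
Replacing $v$ by $t^{-1}v(t\,\cdot)$ and $\nu$ by its image under $x\mapsto x/t$, we may take $t=1$.

\smallskip
\emph{Step 1: splitting $v$.} Let $\chi_j\coloneqq2^{jd}\chi(2^j\cdot)$, and set $v_0\coloneqq\chi*v$ and $v_j\coloneqq(\chi_j-\chi_{j-1})*v$ for $j\ge1$. Then $v_j$ has spectrum in $B_{2^{j+1}}$. Since $v$ is Lipschitz and $\int\chi=1$, the partial sums $v_0+\dots+v_J=\chi_J*v$ converge uniformly to $v$. Moreover,
\begin{equation}\label{eq:bern}
\|\nabla v_0\|_{L^\infty}\lesssim A_v,\qquad\|v_j\|_{L^\infty}\lesssim2^{-j}A_v,\qquad\|v_j\|_{L^p}\lesssim2^{-\gamma j}A_v\qquad(j\ge1).
\end{equation}
The first bound is immediate. For the others, write $\chi_j-\chi_{j-1}=2^{jd}\theta(2^j\cdot)$, where $\theta$ is Schwartz and $\hat\theta$ vanishes near the origin. As $\int\theta=0$, we have $v_j(x)=\int\theta(z)\big(v(x-2^{-j}z)-v(x)\big)dz$. This gives the second bound, and also the third when $a\le2$. When $a>2$, the function $\psi\coloneqq|\nabla|^{-\gamma}\theta$ is Schwartz and $v_j=2^{-\gamma j}\,2^{jd}\psi(2^j\cdot)*|\nabla|^\gamma v$, so the third bound follows from Young's inequality.

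\smallskip
\emph{Step 2: smoothing $\nu$.} The kernels $K^{(j)}(x,y)\coloneqq(v_j(x)-v_j(y))\cdot k(x-y)$ are bounded, and their sum converges uniformly to $K_1$. Thus $Q_1(\nu)=\sum_{j\ge0}q_j$ with $q_j\coloneqq\int K^{(j)}\,d\nu^{\otimes2}$.

In each variable separately, $K^{(j)}$ is a Schwartz function with spectrum in $B_{2^{j+1}}+B_4\subset B_{2^{j+3}}$. It is therefore unchanged by convolution with the even function $\chi_{j+3}$ in either variable. By Fubini's theorem,
\begin{equation}\label{eq:smooth}
q_j=\int_{(\R^d)^2}K^{(j)}(x,y)\,\nu_j(x)\nu_j(y)\,dx\,dy,\qquad\nu_j\coloneqq\chi_{j+3}*\nu.
\end{equation}
By Plancherel's theorem and \eqref{eq:Et},
\begin{equation}\label{eq:planch}
\|\nu_j\|_{L^2}^2\le\int_{|\xi|\le2^{j+4}}|\hat\nu(\xi)|^2\,d\xi\lesssim2^{jd}E_{2^{-j}}(\nu).
\end{equation}

\smallskip
\emph{Step 3: H\"older and Young.} We have $|K^{(0)}(x,y)|\lesssim A_v|x-y|\,|k(x-y)|$, and $z\mapsto|z|\,|k(z)|$ is integrable. Young's inequality gives
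\[
|q_0|\lesssim A_v\|\nu_0\|_{L^2}^2\lesssim A_vE_1(\nu).
\]
Now let $j\ge1$. Since $k$ is odd and $k*\nu_j=k*\nu=k*\nu_0$, formula \eqref{eq:smooth} reads $q_j=2\int v_j\cdot(k*\nu_0)\,\nu_j$. Define $r\in[2,\infty)$ by $\frac1p+\frac1r=\frac12$. Young's inequality gives $\|k*\nu_0\|_{L^r}\lesssim\|\nu_0\|_{L^2}$. Hence, by H\"older's inequality, \eqref{eq:bern}, and \eqref{eq:planch},
\[
|q_j|\lesssim\|v_j\|_{L^p}\|\nu_0\|_{L^2}\|\nu_j\|_{L^2}
\lesssim A_v2^{-\gamma j}2^{\frac{jd}2}\sqrt{E_1(\nu)E_{2^{-j}}(\nu)}
\le A_v2^{-\vep j}\big(E_1(\nu)+E_{2^{-j}}(\nu)\big).
\]
Summing over $j$ proves \eqref{eq:comm}.
\end{proof}

\section{Renormalized commutator estimate}\label{sec:rcom}
We now integrate Proposition \ref{prop:comm} over scales. It is applied to $f$ above the microscale and to $\mu$ below it.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Section \ref{ssec:scale} and Proposition \ref{prop:energy}, it suffices to show that $|I|\lesssim A_v\Ec$ under \eqref{eq:norm}. Since $v$ is Lipschitz and $k$ is Schwartz,
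\begin{equation}\label{eq:Kt}
K_t(x,x)=0,\qquad|K_t(x,y)|\lesssim A_vP\Big(\frac{x-y}t\Big),\qquad\int_0^\infty|K_t(x,y)|\dts\lesssim A_v|x-y|^{-s}.
\end{equation}
The function $|x-y|^{-s}$ is integrable for $|f|^{\otimes2}$ off the diagonal. So \eqref{eq:force} and Fubini's theorem give
\begin{equation}\label{eq:Irep}
I=\int_0^\infty Q_t(f)\dts.
\end{equation}

For $t\le1$, expand $f^{\otimes2}$ in $Q_t(f)$ and bound the terms that involve particles by \eqref{eq:Kt} and \eqref{eq:cross}:
\[
|Q_t(f)-Q_t(\mu)|\lesssim A_v\Big(S_t+\frac{t^d}N\Big).
\]
The integral of the right-hand side against $t^{-1-s}dt$ over $(0,1)$ is $\lesssim A_v\Ec$. Applying Proposition \ref{prop:comm} to $\mu$ for $t\le1$ and to $f$ for $t>1$, and substituting $\tau=2^{-j}t$, we obtain
\begin{equation}\label{eq:sum}
|I|\lesssim A_v\Ec+A_v\sum_{j\ge0}2^{-\vep j}R_j,\qquad
R_j\coloneqq2^{-js}\bigg(\int_0^{2^{-j}}E_\tau(\mu)\frac{d\tau}{\tau^{1+s}}+\int_{2^{-j}}^\infty E_\tau(f)\frac{d\tau}{\tau^{1+s}}\bigg).
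\end{equation}
For $2^{-j}\le\tau\le1$, \eqref{eq:expand} gives $E_\tau(f)\le S_\tau+E_\tau(\mu)+C/N$. Comparing with the definition \eqref{eq:energy} of $\Ec$, we conclude that
\[
R_j\le\Ec+\frac CN\int_{2^{-j}}^1(2^j\tau)^{-s}\frac{d\tau}\tau\le\Ec+\frac{Cj}N\lesssim(1+j)\,\Ec.
\]
Since $\sum_j(1+j)2^{-\vep j}<\infty$, \eqref{eq:sum} yields $|I|\lesssim A_v\Ec$.
\end{proof}

\begin{remark}
The norm $\|\mu\|_{L^\infty}$ entered the estimates only through \eqref{eq:cross}. Suppose instead that $\mu\in L^1\cap L^q$ with $\beta\coloneqq d(1-\frac1q)>s$, and rescale by $\lambda\coloneqq(N\|\mu\|_{L^q})^{-1/\beta}$. H\"older's inequality then gives \eqref{eq:cross} with $t^\beta$ in place of $t^d$. The same proof yields \eqref{eq:main} with this $\lambda$ and with additive error $C\|\mu\|_{L^q}\lambda^{\beta-s}$, where $C$ now also depends on $q$.
\end{remark}

\section{Application: higher-order commutators}\label{sec:higher}
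The $n$-th derivative of $2\Fr_N$ along the transport $x\mapsto x+hv(x)$, at $h=0$, is
\[
I_n\coloneqq\int_{(\R^d)^2\setminus\triangle}(v(x)-v(y))^{\otimes n}:\nabla^{\otimes n}\g(x-y)\,df^{\otimes2}(x,y),
\]
where the colon denotes full contraction of tensors. In this last section, we extend the estimate to $I_n$.

\begin{thm}\label{thm:higher}
Under the hypotheses of Theorem \ref{thm:main}, for each $n\ge1$ there is a constant $C=C(d,s,a,n)>0$ such that
\[
|I_n|\le CA_v^n\Big(\Fr_N(X_N,\mu)-\frac{\log\lambda}{2N}\indic_{s=0}+C\|\mu\|_{L^\infty}\lambda^{d-s}\Big).
\]
\end{thm}

\begin{proof}
The rescaling of Section \ref{ssec:scale} multiplies $I_n$ by $\lambda^s$, and $I_n$ is homogeneous of degree $n$ in $v$. So we may assume \eqref{eq:norm} and $A_v=1$. Let $k_n\coloneqq\nabla^{\otimes(n-1)}k$, which is Schwartz with spectrum in $B_4$, and redefine the kernel in \eqref{eq:Qt} to be
\[
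K_t(x,y)\coloneqq\Big(\frac{v(x)-v(y)}t\Big)^{\otimes n}:k_n\Big(\frac{x-y}t\Big).
\]
Then \eqref{eq:Kt} still holds, and differentiating \eqref{eq:force} $n-1$ times gives \eqref{eq:Irep} for $I_n$. Section \ref{sec:rcom} used nothing about $K_t$ beyond these two facts and \eqref{eq:comm}. It thus remains to prove \eqref{eq:comm} for the new kernel, and by scaling we may take $t=1$.

With $v_j$ as in Section \ref{sec:comm}, let $w\coloneqq\sum_{j\ge1}v_j$, so that $v(x)-v(y)=(v_0(x)-v_0(y))+w(x)-w(y)$. Expanding in coordinates, we write $K_1$ as a finite sum of terms
\[
\pm\,U(x)L(x,y)V(y).
\]
Here $U$ and $V$ are products, possibly empty, of at most $n$ components of $w$. The factor $L$ is a component of $k_n(x-y)$ multiplied by at most $n$ components of $v_0(x)-v_0(y)$. Hence $|L(x,y)|\lesssim P(x-y)$, and in each variable $L$ is Schwartz with spectrum in $B_{2n+4}$.

Suppose that $U$ is a nonempty product. Let $U_{\le j}$ be the same product with $v_1+\dots+v_j$ in place of $w$, so that $U_{\le0}=0$, and put $U_j\coloneqq U_{\le j}-U_{\le j-1}$. The sums $v_1+\dots+v_j$ are uniformly bounded by \eqref{eq:bern}, so $|U_j|\lesssim|v_j|$ pointwise. It follows that $U=\sum_{j\ge1}U_j$ with absolute convergence in $L^\infty$, that $U_j$ has spectrum in $B_{n2^{j+1}}$, and that $\|U_j\|_{L^p}\lesssim2^{-\gamma j}$. If $U$ is the empty product, put $U_1\coloneqq1$ and $U_j\coloneqq0$ for $j\ge2$. The same statements then hold with $L^\infty$ in place of $L^p$. Decompose $V=\sum_{l\ge1}V_l$ in the same way.

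Fix $m$ with $2^m\ge4n+4$, and now let $\nu_j\coloneqq\chi_{j+m}*\nu$. As in \eqref{eq:planch}, $\|\nu_j\|_{L^2}^2\lesssim2^{jd}E_{2^{-j}}(\nu)$. The kernel $U_j(x)L(x,y)V_l(y)$ has spectrum in $B_{2^{j+m}}$ as a function of $x$, and in $B_{2^{l+m}}$ as a function of $y$. Arguing as for \eqref{eq:smooth}, we get
\begin{align*}
\bigg|\int_{(\R^d)^2}U_j(x)L(x,y)V_l(y)\,d\nu^{\otimes2}\bigg|
&\lesssim\int_{(\R^d)^2}|U_j\nu_j|(x)\,P(x-y)\,|V_l\nu_l|(y)\,dx\,dy\\
&\lesssim2^{-\gamma(j+l)}\|\nu_j\|_{L^2}\|\nu_l\|_{L^2}\\
&\lesssim2^{-\vep(j+l)}\big(E_{2^{-j}}(\nu)+E_{2^{-l}}(\nu)\big).
\end{align*}
For the second line, H\"older's inequality places each of $U_j\nu_j$ and $V_l\nu_l$ in a Lebesgue space with exponent in $[1,2]$, and Young's inequality applies because $P\in L^1\cap L^\infty$. Summing over $j,l\ge1$ gives \eqref{eq:comm}.
\end{proof}

\end{document}
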